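\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\p}{\partial}
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\title[Unique continuation for the C-H equation]
{Unique Continuation of solutions of the Camassa-Holm equation
without Persistence Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Himonas, Misio\l ek, Ponce and Zhou proved that no nonzero strong solution
of the Camassa-Holm equation is $o(e^{-x})$ at two different times, provided
that the derivative of its initial datum is $O(e^{-\alpha x})$ with
$\alpha>1/2$. A proof of a few lines is given here. It uses the sign of the
flux in place of weighted estimates, and it shows that the hypothesis on the
derivative can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

We consider real-valued solutions of the Camassa-Holm equation on the line,
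\begin{equation}\label{ch}
\p_t u-\p_t\p_x^2u+3u\p_xu-2\p_xu\,\p_x^2u-u\p_x^3u=0 .
\end{equation}
The equation goes back to Fuchssteiner and Fokas \cite{FF} and to Camassa and
Holm \cite{CH}. The latter obtained it as a model of shallow water waves and
found its peaked solitary waves $ce^{-|x-ct|}$. For the local theory of the
Cauchy problem in $H^s(\rr)$, $s>3/2$, see \cite{LO}, \cite{R}, \cite{D}.
The only fact from that theory needed below is the classical conservation law
\begin{equation}\label{energy}
\|u(t)\|_{H^1}=\|u(0)\|_{H^1},
\end{equation}
whose verification is recalled in Section 2.

We shall work with the usual conservation form of \eqref{ch},
\begin{equation}\label{law}
\p_tu+\p_xQ(u)=0,\qquad Q(u)=\tfrac12u^2+G\ast F(u),
\end{equation}
where $F(u)=u^2+\frac12(\p_xu)^2$ and $G(x)=\frac12e^{-|x|}$ is the kernel of
$(1-\p_x^2)^{-1}$.\footnote{This is equation (1.2) of \cite{HMPZ}. The
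preprint omits the factor $1/2$ in $G$, which is required by \eqref{ch} and by
the relation $\p_x^2G=G-\delta$ used there.} Throughout, $u_0(x)=u(x,0)$.

Constantin \cite{Co} and Henry \cite{He} showed that a nonzero solution does
not stay compactly supported. Himonas, Misio\l ek, Ponce and Zhou
\cite[Theorem 1.1]{HMPZ} then proved that information at two times is enough:
a strong solution $u\in C([0,T]:H^s(\rr))$, $s>3/2$, vanishes identically if,
for some $t_1\in(0,T]$ and $\alpha\in(1/2,1)$,
\begin{equation}\label{old}
u_0(x)=o(e^{-x}),\quad u(x,t_1)=o(e^{-x}),\quad
\p_xu_0(x)=O(e^{-\alpha x})\quad\text{as } x\uparrow\infty .
\end{equation}
They integrate the equation in time and extract a tail of size $e^{-x}$ from
$\p_xG\ast F(u)$. This tail could be cancelled by $u\p_xu$, or by the part of
the convolution where $\p_xG$ has the opposite sign. To exclude this they
prove that exponential decay of $u$ and $\p_xu$ persists at all intermediate
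times \cite[Theorem 1.2]{HMPZ}. That step is the bulk of the proof. It requires
$L^{2p}$ estimates with truncated weights for the equation and for its
derivative, Gronwall's inequality, and two passages to the limit.

The later proofs known to us follow the same plan. Brandolese \cite{B}
established persistence for a large class of moderate weights, and recovered
unique continuation from the resulting asymptotic profiles. Linares, Ponce and
Sideris \cite{LPS} carried both persistence and unique continuation over to
data in $H^1\cap W^{1,\infty}$. In both works the derivative of the datum is
assumed to decay exponentially. See also the survey \cite{LP2}.

Our aim is to remove the persistence step altogether. We prove the following
stronger form of the theorem of \cite{HMPZ}.

\begin{theorem}\label{T1}
Let $T>0$, $s>3/2$, and let $u\in C([0,T]:H^s(\rr))$ be a strong solution of
\eqref{law}. If
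\begin{equation}\label{hyp}
\limsup_{x\uparrow\infty}\;e^{x}\big(u(x,t_1)-u_0(x)\big)\le0
\end{equation}
for some $t_1\in(0,T]$, then $u\equiv0$ on $\rr\times[0,T]$.
\end{theorem}

\underline{Remarks} (a) The first two conditions in \eqref{old} imply
\eqref{hyp}, so Theorem \ref{T1} contains \cite[Theorem 1.1]{HMPZ}. The third
condition is not needed. In fact \eqref{hyp} prescribes no rate of decay for
$u_0$ or $u(\cdot,t_1)$ separately, and bounds their difference only from above.

(b) Since $-u(-x,t)$ is also a solution, \eqref{hyp} can be replaced by
$\liminf_{x\downarrow-\infty}e^{|x|}(u(x,t_1)-u_0(x))\ge0$.

\vskip 0.3cm

The idea is to integrate the equation in space as well as in time. This turns
$u\p_xu$ into $u^2/2$ and $\p_xG$ into $G$. Both are nonnegative, so there is
no longer any cancellation to exclude. The integrated equation says that the
mass gained by a half-line has entered through its endpoint.

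\begin{theorem}\label{T2}
Let $u\in C([0,T]:H^1(\rr))$ satisfy \eqref{law} in the sense of
distributions. Then for all $x\in\rr$ and $t_1\in(0,T]$
\begin{equation}\label{mass}
\int_x^\infty\big(u(y,t_1)-u_0(y)\big)\,dy=\int_0^{t_1}Q(u)(x,t)\,dt,
\end{equation}
where the left side converges as an improper integral.
\end{theorem}

The same identity gives the exact size of the tail, with no assumption of
decay. This complement is not used in the proof of Theorem \ref{T1}.

\begin{theorem}\label{T3}
For $u$ and $t_1$ as in Theorem \ref{T2} one has, in $[0,\infty]$,
\begin{equation}\label{tail}
\lim_{x\uparrow\infty}e^x\int_x^\infty\big(u(y,t_1)-u_0(y)\big)\,dy
=\frac12\int_0^{t_1}\!\!\int_{\rr}e^yF(u)(y,t)\,dy\,dt .
\end{equation}
\end{theorem}

For the peakon $ce^{-|x-ct|}$ both sides equal $c(e^{ct_1}-1)$. Under decay
hypotheses on $u_0$ and $\p_xu_0$, the right side is the coefficient of
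$e^{-x}$ found in \cite{HMPZ} and \cite{B}. By \eqref{tail}, it is finite
whenever $u(x,t_1)-u_0(x)=O(e^{-x})$. Thus decay of $u$ and $\p_xu$ at
intermediate times, in an averaged sense, is now a conclusion of the argument.

The ingredients are not new. Integrating in time, and playing the positivity
of $F(u)$ against the tail of the kernel, are ideas of \cite{HMPZ}. Linares
and Ponce \cite{LP1} used the same positivity in a short proof of a different
result, on solutions that vanish in an open subset of space-time. Closest to
our use of \eqref{mass} is the work of Alejo, Cortez, Kwak and Mu\~noz
\cite{ACKM}. They exploit the sign of $Q(u)$ in virial identities, such as
$\frac{d}{dt}\int xu\,dx=\int Q(u)\,dx$, to exclude breathers and to prove
local decay as $t\to\infty$. Formula \eqref{mass} is an identity of this kind
with a step function as weight. What we add is the observation that it yields
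unique continuation at once when the step is sent to infinity.

\section{Proof of the results}

We begin by deducing Theorem \ref{T1} from the identity \eqref{mass}.

\begin{proof}[Proof of Theorem \ref{T1}]
For $x\ge0$ we have $|x-y|\le x+|y|$, that is, $G(y)\le e^xG(x-y)$. Also
$G\ast u^2\le Q(u)$. Hence \eqref{mass} gives, for every $x\ge0$,
\begin{equation}\label{key}
\begin{split}
\int_0^{t_1}\!\!\int_{\rr}G(y)\,u^2(y,t)\,dy\,dt
&\le e^x\int_0^{t_1}Q(u)(x,t)\,dt\\
&=e^x\int_x^\infty\big(u(y,t_1)-u_0(y)\big)\,dy .
\end{split}
\end{equation}
Let $\epsilon>0$. By \eqref{hyp}, $u(y,t_1)-u_0(y)\le\epsilon e^{-y}$ for
large $y$, so the last expression is at most $\epsilon$ for large $x$. The
left side does not depend on $x$, and must therefore be zero. Thus $u=0$ on
$\rr\times[0,t_1]$, and by \eqref{energy} on $\rr\times[0,T]$.
\end{proof}

The identity itself is the fundamental theorem of calculus, applied once in
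each variable.

\begin{proof}[Proof of Theorem \ref{T2}]
The map $Q$ is continuous from $H^1$ to $H^1$. Indeed, $H^1$ is an algebra,
$F$ is continuous from $H^1$ to $L^1$, and
$\|G\ast f\|_{H^1}\le\|G\|_{H^1}\|f\|_{L^1}$. Therefore
\[
\Phi=\int_0^{t_1}Q(u)(\cdot,t)\,dt
\]
belongs to $H^1(\rr)$, and integrating \eqref{law} in time gives
$u(\cdot,t_1)-u_0=-\Phi'$. It follows that
\[
\int_x^R\big(u(y,t_1)-u_0(y)\big)\,dy=\Phi(x)-\Phi(R).
\]
Functions in $H^1(\rr)$ tend to zero at infinity, so letting
$R\uparrow\infty$ yields \eqref{mass}.
\end{proof}

This completes the proof of Theorem \ref{T1}. The conservation law served only
to show that the solution with zero datum stays zero after time $t_1$, a step
which is also needed in \cite{HMPZ}. We include its standard verification so
that nothing has to be quoted.

\begin{proof}[Proof of \eqref{energy}]
Let $s>3/2$. Since $H^{s-1}$ and $H^s$ are algebras, $Q$ is continuous from
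$H^s$ to $H^s$, so $u\in C^1([0,T]:H^{s-1})$. Since $s+(s-1)>2$, the inner
product $(\cdot,\cdot)$ of $H^1$ defines a continuous bilinear form on
$H^s\times H^{s-1}$. Taking difference quotients, we get
$\frac{d}{dt}\|u\|_{H^1}^2=-2(u,\p_xQ(u))$. For $v\in C_0^\infty(\rr)$,
\[
\begin{split}
-2(v,\p_xQ(v))&=2\int_{\rr}v'\,(1-\p_x^2)Q(v)\,dx
=\int_{\rr}v'\big(3v^2-(v')^2-2vv''\big)\,dx\\
&=\int_{\rr}\big(v^3-v(v')^2\big)'\,dx=0 .
\end{split}
\]
By density, $(v,\p_xQ(v))=0$ for all $v\in H^s$, and \eqref{energy} follows.
\end{proof}

Finally we compute the tail.

\begin{proof}[Proof of Theorem \ref{T3}]
Set $\rho(y)=\int_0^{t_1}F(u)(y,t)\,dt\ge0$, and let
$A=\frac12\int_{\rr}e^y\rho(y)\,dy$ be the right side of \eqref{tail}. By
\eqref{mass}, the quantity whose limit we seek equals
\begin{equation}\label{split}
\frac12\int_{\rr}\min\{e^y,e^{2x-y}\}\,\rho(y)\,dy
+\frac{e^x}{2}\int_0^{t_1}u^2(x,t)\,dt .
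\end{equation}
The first term increases to $A$ as $x\uparrow\infty$, by monotone convergence.
The second is nonnegative, which settles the case $A=\infty$. Moreover
\[
\tfrac12u^2(x,t)=-\int_x^\infty u\,\p_yu\,dy\le\int_x^\infty F(u)(y,t)\,dy,
\]
so the second term in \eqref{split} is at most $\int_x^\infty e^y\rho(y)\,dy$.
This tends to zero if $A<\infty$.
\end{proof}

\underline{Remarks} (a) Inequality \eqref{key} holds for every distributional
solution in $C([0,T]:L^2)\cap L^\infty([0,T]:H^1)$, with $\Phi$ read as a
Bochner integral in $H^1$. For such solutions, which include the conservative
solutions of \cite{BC} continued past wave breaking, \eqref{hyp} still forces
$u=0$ on $\rr\times[0,t_1]$.

(b) The same conclusion holds for the $b$-family with $0\le b\le3$, in which
$F(u)=\frac b2u^2+\frac{3-b}2(\p_xu)^2$. One keeps $F(u)$ in place of $u^2$ on
the left of \eqref{key}, and notes that $F(v)=0$ implies $v=0$ for
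$v\in H^1(\rr)$. The case $b=3$ is the Degasperis-Procesi equation.

\end{document}
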